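\documentclass[10pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{parskip}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{propn}[thm]{Proposition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{setup}[thm]{Setup}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}

\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathfrak{m}}
\numberwithin{equation}{section}

\begin{document}

\title{The isomorphism problem for completed group rings\\ of abelian pro-$p$ groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A$ be an abelian pro-$p$ group. We settle the question of whether the completed group ring $\Fp[[A]]$ determines $A$. It does when $A$ is countably based, but not in general: for every prime $p$ there are $2^{\aleph_1}$ pairwise non-isomorphic abelian pro-$p$ groups of weight $\aleph_1$ whose completed group rings are isomorphic over every finite commutative ring. We deduce this from a classification. If $A$ has dense torsion and weight less than $\aleph_p$, then the Frattini quotient of $A$, filtered by the orders of elements, is a complete invariant of $(\Z/p^n\Z)[[A]]$ for each $n$.
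\end{abstract}

\tableofcontents

\section*{Introduction}

Let $p$ be a prime, $G$ a pro-$p$ group and $R$ a finite commutative ring. The completed group ring
$$R[[G]] = \varprojlim_N R[G/N],$$
with $N$ running through the open normal subgroups of $G$, is a compact topological $R$-algebra. The \emph{isomorphism problem} asks whether this algebra determines $G$. For finite $G$ and $R=\Fp$ it is the classical modular isomorphism problem, which is surveyed in \cite{margolis}.

\textbf{Throughout this paper, homomorphisms of profinite groups are continuous, and isomorphisms of completed group rings are isomorphisms of topological $R$-algebras.}

Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR} found non-isomorphic finite $2$-groups with isomorphic group algebras over $\mathbb{F}_2$. Their groups have nilpotency class three, and are distinguished by their group rings over $\Z/4\Z$ \cite{MS}. For odd $p$ the finite problem is open; see \cite{tuzzolo} for recent work. In the commutative case, on the other hand, the classical results are positive.

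\begin{thm*}[Deskins \cite{deskins}, Berman \cite{berman}]
A finite, or more generally a countable, discrete abelian $p$-group is determined up to isomorphism by its group algebra over $\Fp$.\qed
\end{thm*}

Our subject is the extension of Deskins' theorem in the other direction, from finite abelian $p$-groups to their inverse limits. We do not know of an earlier solution in this case.

Recall that the \emph{weight} of an infinite profinite group is the number of its open subgroups. The group is \emph{countably based} if it is finite or has countable weight. For such groups, the usual argument with Ulm invariants can be dualised.

\begin{thmA}
Let $k$ be a finite field of characteristic $p$. Let $A$ be an abelian pro-$p$ group which is either countably based or a Cartesian product of finite cyclic groups. If $A'$ is a pro-$p$ group with $k[[A']]\cong k[[A]]$, then $A'\cong A$.\qed
\end{thmA}

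The proof uses only one invariant, a filtration of the Frattini quotient $V(A) = A/A^p$. Its first terms are the subspaces
$$V_m(A) = \{aA^p \mid a\in A,\ a^{p^m}=1\}, \qquad m = 0,1,2,\dots.$$
Our main result is that, for a large class of groups, the completed group ring contains no other information. We say that $A$ has \emph{dense torsion} if its elements of finite order form a dense subgroup.

\begin{thmB}
Let $A$ and $A'$ be abelian pro-$p$ groups. Suppose that $A$ has dense torsion and weight less than $\aleph_p$. Then the following are equivalent.
\begin{itemize}
\item[(i)] $\Fp[[A']]\cong \Fp[[A]]$.
\item[(ii)] $(\Z/p^n\Z)[[A']]\cong (\Z/p^n\Z)[[A]]$ for every $n\geq 1$.
\item[(iii)] There is an isomorphism $V(A')\to V(A)$ which carries $V_m(A')$ onto $V_m(A)$ for every $m\geq 0$.\qed
\end{itemize}
\end{thmB}

The index of the cardinal $\aleph_p$ is the prime itself. It enters because $a^p-1$ lies, modulo $p$, in the $p$th power of the augmentation ideal.

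In terms of Pontryagin duals, condition (iii) says that there is a height-preserving isomorphism between the socles. It is well known that this does not force two uncountable abelian $p$-groups to be isomorphic; see, for instance, \cite{HM}. So Theorem B gives a negative answer to the isomorphism problem, which we can state in a strong form.

\begin{thmC}
For every prime $p$, there is a family of $2^{\aleph_1}$ pairwise non-isomorphic abelian pro-$p$ groups of weight $\aleph_1$ such that
$$R[[A]]\cong R[[A']]$$
for all members $A, A'$ of the family and every finite commutative ring $R$.\qed
\end{thmC}

This is best possible in three respects. The weight cannot be lowered, by Theorem A. There are only $2^{\aleph_1}$ abelian pro-$p$ groups of weight $\aleph_1$ up to isomorphism. Finally, we cannot take $R=\Z_p$, because $A\cong I/\overline{I^2}$ for the augmentation ideal $I$ of $\Z_p[[A]]$. All the proofs are in ZFC.

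The isomorphisms of Theorem B are obtained as follows. An isomorphism as in (iii) gives a map from $A'$ to a quotient $U/N$ of the group $U$ of normalised units of $(\Z/p^n\Z)[[A]]$. We lift this map to $U$ by splitting a fibre product. Such a device also appears in \cite[\S 4.1]{woods}, where the splitting is provided by Sylow theory. Here all the groups are pro-$p$, and the splitting comes instead from the fact that $N$ is a Cartesian product of finite cyclic groups, even when $A$ is not (Theorem \ref{thm: N}). The proof of that fact rests on a linear version of results of Nunke \cite{nunke}, Hill \cite{hill} and Keef \cite{keef} on torsion products, which we prove in \S\ref{section: filtered}.

Two limitations should be noted. Our counterexamples are necessarily infinite, and they do not decide the modular isomorphism problem for finite groups of odd order. Also, we do not know whether the bound on the weight in Theorem B is necessary.

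\section{Preliminaries}

\subsection{Completed group rings}

We write abelian pro-$p$ groups multiplicatively and discrete abelian groups additively. \textbf{A product of closed ideals will always mean the closure of the algebraic product.}

We will use the following universal property.

\begin{lem}[{\cite[Lemma 1.3]{woods}}]\label{lem: universal}
Let $G$ be a profinite group, $R$ a finite commutative ring and $T$ a profinite $R$-algebra. Every continuous homomorphism $G\to T^\times$ extends uniquely to a continuous $R$-algebra homomorphism $R[[G]]\to T$.\qed
\end{lem}

\begin{lem}\label{lem: basic}
Let $R$ be a finite commutative local ring with residue field $k$ of characteristic $p$, and let $A$ be an abelian pro-$p$ group. Write $I$ for the augmentation ideal of $R[[A]]$, and put $U_d = 1+I^d$ for $d\geq 1$.
\begin{itemize}
\item[(i)] The ring $R[[A]]$ is local. Each of its open ideals contains a power of the maximal ideal $\m$.
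\item[(ii)] $U_1$ is an abelian pro-$p$ group, and each of its open subgroups contains some $U_d$.
\item[(iii)] The map $x\mapsto 1+x$ induces an isomorphism $I^d/I^{d+1}\to U_d/U_{d+1}$. The group $I^d/I^{d+1}$ is topologically generated by the products $(a_1-1)\cdots(a_d-1)$ with $a_i\in A$.
\item[(iv)] The map $a\mapsto a-1$ induces an isomorphism $k\otimes V(A)\to I/\m I$.
\item[(v)] Let $C$ be a closed subgroup of $A$. Then $R[[C]]\to R[[A]]$ is injective, and the kernel of $R[[A]]\to R[[A/C]]$ is the closed ideal generated by the elements $c-1$ with $c\in C$.
\end{itemize}
\end{lem}

\begin{proof}
These statements are standard when $A$ is finite, in which case $\m$ is nilpotent. The general case follows by passing to the inverse limit, which is exact on systems of finite groups.
\end{proof}

\subsection{Duality and socles}

The Pontryagin dual $A^\vee$ of an abelian pro-$p$ group $A$ is the discrete $p$-group of continuous homomorphisms $A\to \mathbb{Q}/\Z$; see \cite[\S 2.9]{RZ}. If $A$ is infinite, its weight is $|A^\vee|$. Taking annihilators gives an order-reversing bijection $C\mapsto C^\perp$ between the closed subgroups of $A$ and the subgroups of $A^\vee$.

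For a discrete abelian $p$-group $B$, the \emph{socle} is $B[p] = \{b \mid pb=0\}$. As usual, $p^0B=B$, $p^{\alpha+1}B = p(p^\alpha B)$, and $p^\lambda B = \bigcap_{\alpha<\lambda}p^\alpha B$ for a limit ordinal $\lambda$.

\begin{notn}\label{notn: socle}
Let $A$ be an abelian pro-$p$ group, and put $B=A^\vee$. Define closed subgroups of $A$, indexed by the ordinals, by
$$A_0 = 1,\qquad A_{\alpha+1} = \{a\in A \mid a^p\in A_\alpha\},\qquad A_\lambda = \overline{\bigcup_{\alpha<\lambda}A_\alpha}\quad(\lambda\text{ a limit}).$$
Thus $A_m=\{a\mid a^{p^m}=1\}$ for finite $m$. We write
$$V = A/A^p,\qquad V_\alpha = A_\alpha A^p/A^p,\qquad P = B[p],\qquad P_\alpha = P\cap p^\alpha B,$$
and regard $P$ as the space of continuous homomorphisms $A\to\Fp$. The corresponding objects for a group $A'$ are denoted $B'$, $V'$, $P'$, and so on.
\end{notn}

\begin{lem}\label{lem: duality}
For every ordinal $\alpha$ we have $A_\alpha^\perp = p^\alpha B$. Hence $P_\alpha$ is the annihilator of $V_\alpha$ in $P=V^\vee$. The group $A$ has dense torsion if and only if $\bigcap_{m<\omega}P_m=0$.
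\end{lem}

\begin{proof}
An element $a$ is killed by $pA_\alpha^\perp$ if and only if $a^p$ is killed by $A_\alpha^\perp$, so $A_{\alpha+1}^\perp = pA_\alpha^\perp$. The annihilator of the closure of a union is the intersection of the annihilators. This proves the first two claims by induction. Finally, $A_\omega=A$ if and only if $p^\omega B=0$, and a $p$-group is zero if and only if its socle is zero.
\end{proof}

We collect the facts about discrete abelian groups that we need. A subgroup $C$ of a $p$-group $B$ is \emph{pure} if $C\cap p^mB=p^mC$ for all finite $m$.

\begin{thm}[{see \cite{kaplansky}}]\label{thm: classical}
Let $B$ be an abelian $p$-group, and put $P=B[p]$ and $P_\alpha=P\cap p^\alpha B$.
\begin{itemize}
\item[(i)] (Kulikov) $B$ is a direct sum of cyclic groups if and only if $P$ is the union of an increasing sequence of subspaces, each of which meets $P_m$ trivially for some finite $m$. In that case, the number of summands of order $p^{m+1}$ is $\dim P_m/P_{m+1}$.
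\item[(ii)] (Kulikov) If $C$ is a pure subgroup of $B$ and $B/C$ is a direct sum of cyclic groups, then $C$ is a direct summand of $B$.
\item[(iii)] (Ulm) A countable group $B$ is determined, among countable abelian $p$-groups, by the cardinals $\dim P_\alpha/P_{\alpha+1}$ for all ordinals $\alpha$, together with the rank $\dim\bigcap_\alpha P_\alpha$ of its largest divisible subgroup.\qed
\end{itemize}
\end{thm}

\section{Recovering the socle from the ring}

\textbf{Throughout this section, $k$ is a finite field of characteristic $p$, and we use Notation \ref{notn: socle}.}

The following argument is the profinite counterpart of the recovery of the Ulm invariants, and of the socle with its heights, from the group algebra of a discrete group \cite{berman,BRW}.

\begin{lem}\label{lem: K}
Define ideals of $k[[A]]$ by
$$K_0=0,\qquad K_{\alpha+1}=\{x\mid x^p\in K_\alpha\},\qquad K_\lambda=\overline{\bigcup_{\alpha<\lambda}K_\alpha}\quad(\lambda\text{ a limit}).$$
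Then $K_\alpha$ is the kernel of $k[[A]]\to k[[A/A_\alpha]]$.
\end{lem}

\begin{proof}
We use induction on $\alpha$. The limit case follows from Lemma \ref{lem: basic}(v).

For the successor case, note that $a\mapsto a^p$ induces an embedding $A/A_{\alpha+1}\to A/A_\alpha$. Up to the Frobenius automorphism of the coefficients, the map $x\mapsto x^p$ on $k[[A/A_\alpha]]$ is the composite
$$k[[A/A_\alpha]]\longrightarrow k[[A/A_{\alpha+1}]]\longrightarrow k[[A/A_\alpha]]$$
of the natural surjection with the map induced by this embedding. The second map is injective by Lemma \ref{lem: basic}(v), and the claim follows.
\end{proof}

\begin{cor}\label{cor: invariant}
Let $A$ and $A'$ be abelian pro-$p$ groups. An isomorphism $k[[A']]\to k[[A]]$ induces a continuous $k$-linear isomorphism $k\otimes V'\to k\otimes V$ carrying $k\otimes V'_\alpha$ onto $k\otimes V_\alpha$ for every $\alpha$. Dually, it induces a $k$-linear isomorphism $k\otimes P\to k\otimes P'$ carrying $k\otimes P_\alpha$ onto $k\otimes P'_\alpha$.
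\end{cor}

\begin{proof}
The ideals $I=\m$ and $K_\alpha$ are defined in terms of the topological ring alone. By Lemma \ref{lem: K} and Lemma \ref{lem: basic}(iv), (v), the image of $K_\alpha$ in $I/I^2\cong k\otimes V$ is $k\otimes V_\alpha$. The dual statement follows from Lemma \ref{lem: duality}.
\end{proof}

\textit{Proof of Theorem A.} The group $A'$ embeds in $k[[A']]$, so it is abelian. By Corollary \ref{cor: invariant}, the groups $B$ and $B'$ have the same invariants in the sense of Theorem \ref{thm: classical}(iii).

Suppose that $A$ is countably based. Then $B$ is countable, so $P$ and $P'$ are countable. Each quotient $B'[p^{m+1}]/B'[p^m]$ embeds in $P'$, so $B'$ is countable too. Hence $B'\cong B$ by Ulm's theorem.

Suppose that $A$ is a Cartesian product of finite cyclic groups, so that $B$ is a direct sum of cyclic groups. Take a sequence of subspaces $W_j\leq P$ as in Theorem \ref{thm: classical}(i). Transport the spaces $k\otimes W_j$ to $k\otimes P'$ and intersect them with $P'$. This gives such a sequence for $B'$. So $B'$ is also a direct sum of cyclic groups, with the same multiplicities as $B$.

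In either case $A'\cong A$ by duality.\qed

\section{Filtered vector spaces}\label{section: filtered}

\subsection{Free spaces}

\begin{defn}
A \emph{filtered space} is an $\Fp$-vector space $E$ with a sequence of subspaces $E=E_0\supseteq E_1\supseteq E_2\supseteq\cdots$. It is \emph{separated} if $\bigcap_m E_m=0$. It is \emph{free} if it has a basis $X_0\sqcup X_1\sqcup X_2\sqcup\cdots$ such that each $E_m$ is spanned by $\bigcup_{i\geq m}X_i$. The elements of $X_m$ are then said to have \emph{level} $m$.

A subspace $F\leq E$ is filtered by the spaces $F\cap E_m$, and a quotient of $E$ by the images of the $E_m$. A linear map $g:E\to F$ is \emph{filtered} if $g(E_m)\subseteq F_m$ for all $m$.
\end{defn}

The next two lemmas are standard, the first being the linear form of Kulikov's criterion. We include the short proofs.

\begin{lem}\label{lem: criterion}
A filtered space $E$ is free if and only if it is the union of an increasing sequence of subspaces $W_j$, each of which meets some $E_m$ trivially.
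\end{lem}

\begin{proof}
If $E$ is free, let $W_j$ be the span of the basis elements of level less than $j$.

Conversely, suppose that the $W_j$ are given, and fix $m$. The images of the spaces $W_j\cap E_m$ form an increasing sequence with union $E_m/E_{m+1}$. Build a basis of $E_m/E_{m+1}$ by extending bases along this sequence, and lift the vectors added at step $j$ to $W_j\cap E_m$. Let $X_m$ be the set of these lifts. Looking at the terms of least level in a linear relation, we see that the union of the $X_m$ is linearly independent.

Given $w\in W_j\cap E_m$, we can subtract a linear combination of elements of $X_m\cap W_j$ to obtain an element of $W_j\cap E_{m+1}$. Repeating this, we reach $0$ after finitely many steps. So $E_m$ is spanned by $\bigcup_{i\geq m}X_i$.
\end{proof}

An increasing chain indexed by ordinals is \emph{continuous} if its term at each limit ordinal is the union of the earlier terms.

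\begin{lem}\label{lem: closure}
Let $E$ be a filtered space. Each of the following conditions implies that $E$ is free.
\begin{itemize}
\item[(i)] $E$ is separated and has at most countable dimension.
\item[(ii)] There is an injective filtered map from $E$ to a free space.
\item[(iii)] $E$ is the union of a continuous chain of subspaces $E(\beta)$, with $E(0)=0$, such that each quotient $E(\beta+1)/E(\beta)$ is free.
\end{itemize}
\end{lem}

\begin{proof}
For (i), apply Lemma \ref{lem: criterion} to an exhausting sequence of finite-dimensional subspaces. For (ii), apply it to the preimages of a sequence $W_j$ in the free space.

For (iii), lift each basis element of level $m$ of $E(\beta+1)/E(\beta)$ to $E(\beta+1)\cap E_m$, and assign level $m$ to the lift. The lifts form a basis of $E$. By induction on $\beta$, the space $E(\beta)\cap E_m$ is spanned by those lifts in $E(\beta)$ which have level at least $m$. So $E$ is free.
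\end{proof}

\subsection{Tensor products}

\begin{defn}
The tensor product of filtered spaces $E$ and $F$ is filtered by
$$(E\otimes F)_m=E_m\otimes F_m.$$
\end{defn}

Note that this is not the filtration by total degree. It is the filtration by heights on the socle of a torsion product of $p$-groups, and the following proposition is the corresponding form of the results on torsion products in \cite{nunke,hill,keef}.

\begin{propn}\label{propn: tensor}
Let $d\geq 1$, and let $E^1,\dots,E^d$ be separated filtered spaces, each of dimension at most $\aleph_{d-1}$. Then $E^1\otimes\cdots\otimes E^d$ is free.
\end{propn}

\begin{proof}
First observe that, if $E$ is free and $F$ is any filtered space, separated or not, then $E\otimes F$ is free. Indeed, if $W_j\cap E_m=0$, then $W_j\otimes F$ meets $E_m\otimes F_m$ trivially, so Lemma \ref{lem: criterion} applies.

We now use induction on $d$. The case $d=1$ is Lemma \ref{lem: closure}(i), so let $d\geq 2$. Write each $E^i$ as the union of a continuous chain of subspaces $E^i(\beta)$, for $\beta<\omega_{d-1}$, with $E^i(0)=0$ and $\dim E^i(\beta)\leq\aleph_{d-2}$. For $0\leq i\leq d$, put
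$$T(\beta,i)=E^1(\beta+1)\otimes\cdots\otimes E^i(\beta+1)\otimes E^{i+1}(\beta)\otimes\cdots\otimes E^d(\beta).$$
Then $T(\beta,d)=T(\beta+1,0)$. In lexicographic order, these spaces form a continuous chain which starts at $0$ and has union $E^1\otimes\cdots\otimes E^d$.

For subspaces $X,X'$ of one vector space and $Y,Y'$ of another, we have
\begin{equation}\label{eqn: intersection}
(X\otimes Y)\cap(X'\otimes Y')=(X\cap X')\otimes(Y\cap Y').
\end{equation}
So the filtration induced on $T(\beta,i)$ is its tensor product filtration. It follows that, for $1\leq i\leq d$, the filtered space $T(\beta,i)/T(\beta,i-1)$ is the tensor product of $E^i(\beta+1)/E^i(\beta)$ with $d-1$ separated spaces of dimension at most $\aleph_{d-2}$. The product of those $d-1$ spaces is free by induction, so the quotient is free by the first paragraph. Now apply Lemma \ref{lem: closure}(iii).
\end{proof}

\section{The lifting theorem}

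\subsection{A subgroup of the unit group}

\begin{setup}\label{setup}
Let $A$ be an abelian pro-$p$ group. Suppose that its dual socle $P$, filtered by the spaces $P_m$ for finite $m$, is separated and has dimension at most $\aleph_{p-1}$. Fix $n\geq 1$, put $R=\Z/p^n\Z$, and let $I$, $\m$ and $U_d$ be as in Lemma \ref{lem: basic}. Write
$$U=1+I,\qquad N=1+pI+I^p.$$
\end{setup}

By Lemma \ref{lem: duality}, the hypotheses on $P$ hold whenever $A$ has dense torsion and weight less than $\aleph_p$. Since $pI+I^p$ is a closed ideal contained in $\m I$, the group $N$ is a closed subgroup of $1+\m I$.

\begin{lem}\label{lem: orders}
Adopt Setup \ref{setup}.
\begin{itemize}
\item[(i)] $N=(1+pI)U_p$, and every element of $1+pR[[A]]$ has order dividing $p^{n-1}$.
\item[(ii)] If $a\in A_m$ and $x\in R[[A]]$, then $1+(a-1)x$ has order dividing $p^{m+n-1}$.
\item[(iii)] $A^p\leq N$.
\end{itemize}
\end{lem}

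\begin{proof}
For $x\in I$ and $y\in I^p$, we have $1+px+y=(1+px)\big(1+(1+px)^{-1}y\big)$. For $i\geq 1$, the $p$th power of an element of $1+p^iR[[A]]$ lies in $1+p^{i+1}R[[A]]$. This proves (i).

For (ii), we calculate modulo $p$:
$$\big(1+(a-1)x\big)^{p^m}\equiv 1+(a^{p^m}-1)x^{p^m}=1.$$
Now apply (i). For (iii), the binomial theorem gives $a^p\equiv 1+(a-1)^p$ modulo $pI$.
\end{proof}

\begin{thm}\label{thm: N}
Adopt Setup \ref{setup}. Then $N^\vee$ is a direct sum of cyclic groups. Equivalently, $N$ is a Cartesian product of finite cyclic groups.
\end{thm}

\begin{proof}
Let $E=N^\vee[p]$ be the space of continuous homomorphisms $N\to\Fp$. Filter it by
$$E_0=E,\qquad E_m=E\cap p^{m+n-1}N^\vee\quad(m\geq 1).$$
So, for $m\geq 1$, each $w\in E_m$ kills every element of $N$ of order dividing $p^{m+n-1}$. By Lemma \ref{lem: criterion} and Theorem \ref{thm: classical}(i), it is enough to show that $E$ is free.

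For $d\geq p$ we have $U_d\leq N$, and we put
$$E(d)=\{w\in E\mid w(U_d)=0\}.$$
These subspaces increase with $d$, and their union is $E$ by Lemma \ref{lem: basic}(ii). In view of Lemma \ref{lem: closure}(iii), we need only show that $E(p)$ and the quotients $E(d+1)/E(d)$ are free.

An element of $E(p)\cap E_1$ kills both $U_p$ and $1+pI$, so it is zero by Lemma \ref{lem: orders}(i). Hence $E(p)$ is free by Lemma \ref{lem: criterion}.

Now let $d\geq p$ and $w\in E(d+1)$. Define a function $\sigma(w)$ of $d$ variables in $A$ by
$$\sigma(w)(a_1,\dots,a_d)=w\big(1+(a_1-1)\cdots(a_d-1)\big).$$
We have $ab-1\equiv(a-1)+(b-1)$ modulo $I^2$, so $\sigma(w)$ is a homomorphism in each variable by Lemma \ref{lem: basic}(iii). It is also continuous, so it comes from a multilinear form on a finite quotient of $V$. Thus $\sigma(w)\in P^{\otimes d}$. The map $\sigma$ is linear, and its kernel is $E(d)$, again by Lemma \ref{lem: basic}(iii). We obtain an injection
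$$\overline{\sigma}:E(d+1)/E(d)\longrightarrow P^{\otimes d}.$$

We claim that $\overline\sigma$ is filtered. Let $m\geq 1$ and $w\in E(d+1)\cap E_m$. If $a_i\in A_m$ for some $i$, then $1+(a_1-1)\cdots(a_d-1)$ is an element of $N$ of order dividing $p^{m+n-1}$, by Lemma \ref{lem: orders}(ii). So $\sigma(w)$ vanishes whenever its $i$th argument lies in $A_m$. By Lemma \ref{lem: duality}, this means that
$$\sigma(w)\in P^{\otimes(i-1)}\otimes P_m\otimes P^{\otimes(d-i)}.$$
This holds for every $i$, so $\sigma(w)\in P_m^{\otimes d}$ by (\ref{eqn: intersection}), as claimed.

Finally, $P$ is separated and $\dim P\leq\aleph_{p-1}\leq\aleph_{d-1}$, so $P^{\otimes d}$ is free by Proposition \ref{propn: tensor}. Hence $E(d+1)/E(d)$ is free by Lemma \ref{lem: closure}(ii).
\end{proof}

\subsection{Splitting a fibre product}

By Lemma \ref{lem: orders}(iii), the inclusion $A\to U$ induces a homomorphism $\iota:V\to U/N$.

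\begin{thm}[lifting]\label{thm: lifting}
Adopt Setup \ref{setup}. Let $A'$ be any abelian pro-$p$ group, and let $f:V'\to V$ be a homomorphism with $f(V'_m)\subseteq V_m$ for all finite $m$. Then there is a continuous, augmentation-preserving $R$-algebra homomorphism
$$\varphi:R[[A']]\to R[[A]]$$
for which the induced map $I'/\m'I'\to I/\m I$ is $f$, under the identifications of Lemma \ref{lem: basic}(iv).
\end{thm}

\begin{proof}
Let $g$ be the composite $A'\to V'\xrightarrow{\,f\,}V\xrightarrow{\,\iota\,}U/N$, and form the fibre product
$$F=\{(u,a')\in U\times A'\mid uN=g(a')\}.$$
This is an abelian pro-$p$ group, and the second projection gives an exact sequence
\begin{equation}\label{eqn: extension}
1\longrightarrow N\longrightarrow F\longrightarrow A'\longrightarrow 1.
\end{equation}

Let $a'\in A'_m$. By the hypothesis on $f$, there is some $a\in A_m$ with $g(a')=aN$. Then $(a,a')$ is a lift of $a'$ to $F$ whose order divides $p^m$.

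Now consider the dual sequence
$$0\longrightarrow B'\longrightarrow F^\vee\longrightarrow N^\vee\longrightarrow 0.$$
Suppose that $\chi\in B'\cap p^mF^\vee$. Then $\chi$ kills every element of $F$ of order dividing $p^m$, so it kills $A'_m$ by the previous paragraph. Hence $\chi\in p^mB'$ by Lemma \ref{lem: duality}. This shows that $B'$ is pure in $F^\vee$. The quotient $N^\vee$ is a direct sum of cyclic groups by Theorem \ref{thm: N}, so the dual sequence splits by Theorem \ref{thm: classical}(ii).

Therefore (\ref{eqn: extension}) has a continuous splitting $A'\to F$. Composing it with the first projection, we get a continuous homomorphism $\delta:A'\to U$ with $\delta(a')N=g(a')$ for all $a'$. By Lemma \ref{lem: universal}, $\delta$ extends to an algebra homomorphism $\varphi$, and this preserves the augmentation because $U=1+I$.

If $f(a'A'^p)=aA^p$, then $\delta(a')\in aN\subseteq a+\m I$. So $\varphi(a'-1)\equiv a-1$ modulo $\m I$, as required.
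\end{proof}

\begin{lem}\label{lem: unipotent}
Let $\theta$ be a continuous, augmentation-preserving $R$-algebra endomorphism of $R[[A]]$ which induces the identity on $I/\m I$. Then $\theta$ is an automorphism.
\end{lem}

\begin{proof}
Put $\eta=\mathrm{id}-\theta$. We have $R[[A]]=R\oplus I$ and $\eta(R)=0$, so the image of $\eta$ lies in $\m I\subseteq\m^2$. Since $\theta$ is multiplicative and continuous, it follows that $\eta(\m^d)\subseteq\m^{d+1}$ for all $d\geq 0$. By Lemma \ref{lem: basic}(i), the series $\sum_{d\geq 0}\eta^d$ converges uniformly, and its sum is a continuous inverse of $\theta$.
\end{proof}

\textit{Proof of Theorem B.} The implication (ii)$\Rightarrow$(i) is trivial, and (i)$\Rightarrow$(iii) is Corollary \ref{cor: invariant} with $k=\Fp$.

Suppose that $f:V'\to V$ is an isomorphism as in (iii), and let $R=\Z/p^n\Z$. By Lemma \ref{lem: duality}, the filtered spaces $P$ and $P'$ are isomorphic, so both $A$ and $A'$ satisfy the hypotheses of Setup \ref{setup}. Applying Theorem \ref{thm: lifting} to $f$ and to $f^{-1}$, we obtain homomorphisms
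$$\varphi:R[[A']]\to R[[A]],\qquad\psi:R[[A]]\to R[[A']].$$
By Lemma \ref{lem: unipotent}, both $\varphi\psi$ and $\psi\varphi$ are automorphisms. Hence $\varphi$ is an isomorphism.\qed

\section{Groups with a common socle}

In this section we construct the groups of Theorem C. Ladder systems, and the use of stationary sets to distinguish the resulting groups, are standard tools in abelian group theory; see \cite{EM}. We give full details for the examples we need.

\subsection{The construction}

Let $\mathrm{Lim}$ be the set of nonzero countable limit ordinals. For each $\lambda\in\mathrm{Lim}$, fix a sequence of ordinals $\lambda_1<\lambda_2<\cdots$ with supremum $\lambda$.

For $n\geq 1$, let $L_n$ be the free $\Z/p^n\Z$-module with basis $\{x_{\alpha,n},\,u_{\alpha,n}\mid\alpha<\omega_1\}$, and put
$$L=\bigoplus_{n\geq 1}L_n\ \leq\ \widehat L=\prod_{n\geq 1}L_n.$$

\begin{defn}
Let $S\subseteq\mathrm{Lim}$. Put $\epsilon_\lambda=0$ for $\lambda\in S$, and $\epsilon_\lambda=1$ for $\lambda\in\mathrm{Lim}\setminus S$. For $\lambda\in\mathrm{Lim}$ and $j\geq 1$, define
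$$y_{\lambda,j}=\sum_{n\geq j}p^{n-j}\big(x_{\lambda_n,n}+\epsilon_\lambda\, p\,u_{\lambda,n}\big)\ \in\ \widehat L.$$
Let $B(S)$ be the subgroup of $\widehat L$ generated by $L$ and all the $y_{\lambda,j}$.
\end{defn}

Directly from the definition, we have
\begin{equation}\label{eqn: relations}
p^jy_{\lambda,j}=0,\qquad p\,y_{\lambda,j+1}=y_{\lambda,j}-x_{\lambda_j,j}-\epsilon_\lambda\, p\,u_{\lambda,j}.
\end{equation}
In particular, $B(S)$ is a $p$-group of cardinality $\aleph_1$. Note also that the element
$$y_\lambda:=y_{\lambda,1}=\sum_{n\geq 1}p^{n-1}x_{\lambda_n,n}$$
does not depend on $S$.

\begin{lem}\label{lem: common socle}
The subgroups $B(S)[p]\cap p^mB(S)$ of $\widehat L$, for $m\geq 0$, do not depend on $S$. Their intersection is zero.
\end{lem}

\begin{proof}
If $\lambda<\mu$, then $\lambda_n<\lambda<\mu_n$ for all large $n$. So the $y_\lambda$ are linearly independent modulo $L$. By (\ref{eqn: relations}), the $y_{\lambda,j}$ with $\lambda$ fixed generate, modulo $L$, a copy of $\mathbb{Q}_p/\Z_p$ whose socle is spanned by $y_\lambda$. Hence $B(S)/L$ is the direct sum of these copies. It is therefore divisible, and its socle is spanned by the $y_\lambda$.

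If $b\in B(S)[p]$, it follows that $b$ differs from a linear combination of the $y_\lambda$ by an element of $L$, and this element is killed by $p$. So
$$B(S)[p]=L[p]\oplus\bigoplus_{\lambda\in\mathrm{Lim}}\Fp\,y_\lambda,$$
which does not depend on $S$.

Next, let $b\in B(S)\cap p^m\widehat L$. Since $B(S)/L$ is divisible, we can write $b=l+p^mb'$ with $l\in L$ and $b'\in B(S)$. Then $l\in L\cap p^m\widehat L=p^mL$, so $b\in p^mB(S)$. Thus
$$B(S)[p]\cap p^mB(S)=B(S)[p]\cap p^m\widehat L.$$
This does not depend on $S$ either, and $\bigcap_mp^m\widehat L=0$.
\end{proof}

\subsection{Distinguishing the groups}

For $\gamma<\omega_1$, let $B(S,\gamma)$ be the subgroup generated by the $x_{\alpha,n}$ and $u_{\alpha,n}$ with $\alpha<\gamma$ and the $y_{\lambda,j}$ with $\lambda<\gamma$. These subgroups are countable, and they form a continuous chain with union $B(S)$.

\begin{lem}\label{lem: divisible}
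Let $\gamma\in\mathrm{Lim}$. Then $B(S)/B(S,\gamma)$ has a nonzero divisible subgroup if and only if $\gamma\in S$.
\end{lem}

\begin{proof}
Suppose that $\gamma\in S$. By (\ref{eqn: relations}), we have $p\,y_{\gamma,j+1}\equiv y_{\gamma,j}$ modulo $B(S,\gamma)$, so the images of the $y_{\gamma,j}$ generate a divisible subgroup. It is nonzero, because the direct sum decomposition of $B(S)/L$ above shows that $y_\gamma\notin B(S,\gamma)+L$.

Suppose that $\gamma\notin S$. Let $\rho$ be the endomorphism of $\widehat L$ which, in each coordinate $L_n$, kills the basis elements $x_{\alpha,n}$ and $u_{\alpha,n}$ with $\alpha<\gamma$ and fixes the others. Then $\rho$ kills $B(S,\gamma)$. Put $C=B(S)\cap\ker\rho$. The group $\widehat L$ has no nonzero divisible subgroup, so every divisible subgroup of $B(S)/B(S,\gamma)$ lies in $C/B(S,\gamma)$. It is therefore enough to show that $pC\leq B(S,\gamma)$.

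Let $b\in C$. By (\ref{eqn: relations}), for some sufficiently large $j$ we can write
$$b=l+\sum_\lambda c_\lambda\,y_{\lambda,j},$$
where $l\in L$ and only finitely many of the integers $c_\lambda$ are nonzero. Choose $n\geq j$ so large that the $n$th coordinate of $l$ is zero, and that the ordinals $\lambda_n$ with $\lambda>\gamma$ and $c_\lambda\neq 0$ are distinct and greater than $\gamma$. Since $\epsilon_\gamma=1$, the $n$th coordinate of the equation $\rho(b)=0$ is
$$c_\gamma\, p^{n-j+1}u_{\gamma,n}+\sum_{\lambda>\gamma}c_\lambda\, p^{n-j}\big(x_{\lambda_n,n}+\epsilon_\lambda\, p\,u_{\lambda,n}\big)=0.$$
Hence $p^{j-1}$ divides $c_\gamma$, and $p^j$ divides $c_\lambda$ for all $\lambda>\gamma$. So $pc_\lambda y_{\lambda,j}=0$ for all $\lambda\geq\gamma$, and therefore $pb\equiv pl$ modulo $B(S,\gamma)$. Applying $\rho$, we get $\rho(pl)=0$. As $L\cap\ker\rho\leq B(S,\gamma)$, we conclude that $pb\in B(S,\gamma)$.
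\end{proof}

Recall that a subset of $\omega_1$ is \emph{stationary} if it meets every closed unbounded subset.

\begin{cor}\label{cor: stationary}
If $B(S)\cong B(S')$, then the symmetric difference of $S$ and $S'$ is not stationary.
\end{cor}

\begin{proof}
Let $h:B(S)\to B(S')$ be an isomorphism, and put
$$D=\{\gamma\in\mathrm{Lim}\mid h(B(S,\gamma))=B(S',\gamma)\}.$$
This set is closed, because both chains are continuous. It is also unbounded. Indeed, the terms of the chains are countable, so starting from any $\gamma_0<\omega_1$ we can choose $\gamma_0<\gamma_1<\cdots<\omega_1$ with
$$h(B(S,\gamma_i))\leq B(S',\gamma_{i+1}),\qquad h^{-1}(B(S',\gamma_i))\leq B(S,\gamma_{i+1}),$$
and then $\sup_i\gamma_i\in D$. For $\gamma\in D$, the map $h$ induces an isomorphism $B(S)/B(S,\gamma)\to B(S')/B(S',\gamma)$. So $S\cap D=S'\cap D$ by Lemma \ref{lem: divisible}.
\end{proof}

\subsection{Arbitrary finite coefficient rings}

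It remains to deal with coefficients of characteristic prime to $p$.

\begin{lem}\label{lem: coprime}
Let $\ell\neq p$ be a prime, and let $A$ be an abelian pro-$p$ group. Then $(\Z/\ell^n\Z)[[A]]$ is determined up to isomorphism by the number of elements of each order in $A^\vee$.
\end{lem}

\begin{proof}
For finite $A$, the characters give a decomposition
$$\Z_\ell[A]\cong\prod_{\mathcal{O}}\Z_\ell[\zeta_{\mathcal{O}}].$$
Here $\mathcal{O}$ runs through the orbits of multiplication by $\ell$ on $A^\vee$, and $\zeta_{\mathcal{O}}$ is a root of unity whose order is that of the elements of $\mathcal{O}$. A surjection of finite groups induces the projection onto the corresponding factors. Reducing modulo $\ell^n$ and taking the inverse limit, we obtain
$$(\Z/\ell^n\Z)[[A]]\cong\prod_{\mathcal{O}}\Z_\ell[\zeta_{\mathcal{O}}]/(\ell^n)$$
for arbitrary $A$, with the product topology. The orbit of an element of order $p^m$ has a finite size which depends only on $\ell$ and $p^m$, and the lemma follows.
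\end{proof}

\textit{Proof of Theorem C.} By a theorem of Ulam, every stationary subset of $\omega_1$ is a disjoint union of $\aleph_1$ stationary sets; see \cite[Theorem 8.10]{jech}. Apply this to $\mathrm{Lim}$. Taking unions of the pieces, we obtain $2^{\aleph_1}$ subsets $S\subseteq\mathrm{Lim}$, any two of which have stationary symmetric difference. The corresponding groups $B(S)^\vee$ are abelian pro-$p$ groups of weight $\aleph_1$, and they are pairwise non-isomorphic by Corollary \ref{cor: stationary}.

Let $A$ and $A'$ be two of them. By Lemmas \ref{lem: common socle} and \ref{lem: duality}, they have dense torsion and satisfy condition (iii) of Theorem B. Since $\aleph_1<\aleph_p$, that theorem shows that their completed group rings over $\Z/p^n\Z$ are isomorphic for every $n$. The duals of $A$ and $A'$ both have exactly $\aleph_1$ elements of each order $p^m>1$. So, by Lemma \ref{lem: coprime}, the same holds over $\Z/\ell^n\Z$ for every prime $\ell\neq p$.

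By the Chinese remainder theorem, $(\Z/c\Z)[[A]]\cong(\Z/c\Z)[[A']]$ for every $c\geq 1$. Finally, if $R$ is a finite commutative ring of characteristic $c$, then
$$R[[A]]\cong R\otimes_{\Z/c\Z}(\Z/c\Z)[[A]]\cong R\otimes_{\Z/c\Z}(\Z/c\Z)[[A']]\cong R[[A']],$$
which completes the proof.\qed

\end{document}
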